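\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\TTwm}{\textup{(TT)}$_{\mathrm{wm}}$}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

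\title[Invariance of Property (TT)]{Property (TT), measure equivalence and quasi-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Burger--Monod Property (TT) is invariant under measure equivalence, with no integrability assumption, but not under quasi-isometry. The first result rests on an automatic integrability theorem for measurable quasi-cocycles of Kazhdan groups. For the second we construct a finitely generated group with Ozawa's Property (TTT) which is bi-Lipschitz equivalent to a direct product with $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasified forms of Property (T)}
We study two strengthenings of Kazhdan's Property (T) in which the cocycle identity is only required up to a bounded error. Throughout, groups are locally compact and second countable (lcsc), representations are continuous, and Hilbert spaces are separable. Outside of Section \ref{SecQI} they are real, which makes no difference for any of the properties below.

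Let $\pi: G \to O(\cH)$ be a Borel map. A Borel map $b: G \to \cH$ which is bounded on compact sets is a \emph{wq-cocycle} for $\pi$ if its \emph{defect}
\[
D(b) := \sup_{g,h \in G} \|b(gh) - b(g) - \pi(g)b(h)\|
\]
is finite. It is a \emph{quasi-cocycle} if, in addition, $\pi$ is a representation.

\begin{definition}
A lcsc group $G$ has
\begin{enumerate}[(i)]
\item \emph{Property (TTT)} if all its wq-cocycles are bounded (Ozawa \cite{Oz});
\item \emph{Property (TT)} if all its quasi-cocycles are bounded (Burger--Monod \cite{BM1,Mo});
\item \emph{Property (TT)/T} if all quasi-cocycles for representations without non-zero invariant vectors are bounded (Mimura \cite{Mi});
\item \emph{Property} \TTwm{} if all quasi-cocycles for weakly mixing representations (those without non-zero finite-dimensional subrepresentations) are bounded.
\end{enumerate}
\end{definition}

Each of these properties implies the next, and the last one implies Property (T). Indeed, a group without (T) has a weakly mixing representation with almost invariant vectors \cite{BV}, and such a representation has an unbounded cocycle \cite[\S 2.12]{BHV}.

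\subsection{The invariance problem}
Property (T) is invariant under measure equivalence, by Furman \cite{Fu} for countable groups and by \cite[Thm.~C]{KKR} for unimodular lcsc groups. It is not invariant under quasi-isometry \cite[\S 3.6]{BHV}. This article solves the corresponding problem for its quasified forms.

\begin{problem}\label{Prob}
Is Property (TT) invariant under measure equivalence? Are Properties (TT) and (TTT) invariant under quasi-isometry?
\end{problem}

The obstacle to the first question is integrability. The induction argument of Burger and Monod \cite{BM1,BM2} applies when the induced quasi-cocycle is square integrable, for instance for uniform lattices. Mimura \cite[\S\S 2 and 6]{Mi} treats measure equivalence under an integrability hypothesis and records the invariance of (TT)/T as unknown. For (TTT) the obstacle can be avoided: Ozawa \cite{Oz} observed that his Property (T$_{\rm P}$), which concerns bounded kernels, is a measure equivalence invariant, and Dumas \cite{Du} proved that it is equivalent to (TTT). However, the passage to bounded kernels does not preserve multiplicativity of the linear part, so it gives no information about (TT).

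As for the second question, the standard counterexample for Property (T) is a Kazhdan central extension of a group $Q$ by $\Z$ with bounded Euler class. By Gersten \cite{Ge} such an extension is quasi-isometric to $Q \times \Z$. But boundedness of the Euler class provides an unbounded quasimorphism on the extension, so in these examples \emph{neither} group has (TT).

\subsection{Main results}
The first question has a positive answer, which we prove in Section \ref{SecME}.

\begin{theorem}\label{ThmME}
\leavevmode
\begin{enumerate}[(i)]
\item Properties \textup{(TT)} and \TTwm{} are invariant under measure equivalence of unimodular lcsc groups.
\item Property \textup{(TT)/T} passes from a lcsc group to each of its lattices.
\item Property \textup{(TT)/T} does not pass to overgroups of index two. In particular, it is not invariant under measure equivalence of countable groups.
\end{enumerate}
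\end{theorem}

Thus Mimura's question has a negative answer as it stands, but by (i) the failure is confined to representations with finite-dimensional subrepresentations. The second question has a negative answer, which we prove in Section \ref{SecQI}.

\begin{theorem}\label{ThmQI}
There exists a finitely generated group $\Gamma$ with Property \textup{(TTT)} and a central element $z \in \Gamma$ such that $\Gamma$ is bi-Lipschitz equivalent to $(\Gamma/\langle z\rangle) \times \Z$. Moreover, $\Gamma$ can be chosen to contain any given countable group.
\end{theorem}

Since a group which maps onto $\Z$ does not have (T), we obtain:

\begin{corollary}
No property which follows from \textup{(TTT)} and implies \textup{(T)} is a quasi-isometry invariant of finitely generated groups.
\end{corollary}

\begin{remark}
The Euler class of $\Gamma \to \Gamma/\langle z \rangle$ is weakly bounded in the sense of Neumann and Reeves \cite{NR}, but it is not bounded. The first classes of this kind were found by Frigerio and Sisto \cite{FS}, and on a finitely presented group by Ascari and Milizia \cite{AM}. Our construction is independent of theirs. We do not know whether $\Gamma$ can be chosen finitely presented.
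\end{remark}

\subsection{On the method of proof}
Along an arbitrary coupling, a quasi-cocycle induces a quasi-cocycle with values in a space of merely measurable functions. We show that for a Kazhdan group it becomes square integrable after adding a measurable coboundary (Theorem \ref{ThmInt}). To this end we use the Gaussian embedding at a small scale $t$, as in \cite{Oz}, to obtain an action up to an error $O(t)$ on a bounded convex set. Property (T) provides a point which is moved by $O(t)$, and we project this point back to the original Hilbert bundle. Since all estimates are linear in $t$, the scale cancels, and we can pass to a weak limit. Ozawa's theorem on length functions then carries boundedness back across the coupling.

The group in Theorem \ref{ThmQI} is $\GL_4(R)$ for a ring $R$ of bounded operators, and $z$ is the scalar $2$. The operator norm shows that $z$ is undistorted. On the other hand, Gaussian elimination and an Eilenberg swindle give bounded generation, provided that $R$ is closed under inverses and infinite direct sums. The main point is that a ring with these closure properties can be finitely generated. We obtain it from the Banach fixed point theorem.

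\section{Couplings and induced quasi-cocycles}\label{SecPrelim}

\subsection{Measurable quasi-cocycles}
Let $G$ act in a Borel and measure-preserving way on a standard probability space $(X,m_X)$. Let $\sigma: G \times X \to O(\cH)$ be a Borel map with $\sigma(gh,x) = \sigma(g,x)\sigma(h,g^{-1}x)$. Then $G$ is represented on $L^2(X;\cH)$ by
\begin{equation}\label{Rep}
(g.f)(x) := \sigma(g,x)f(g^{-1}x).
\end{equation}
For Borel maps $A: G \times X \to \cH$ and $u: X \to \cH$ we put
\begin{align*}
\partial A(g,h,x) &:= A(gh,x) - A(g,x) - \sigma(g,x)A(h,g^{-1}x),\\
A^u(g,x) &:= A(g,x) + \sigma(g,x)u(g^{-1}x) - u(x).
\end{align*}
Note that $\partial A^u = \partial A$.

\begin{definition}
The map $A$ is a \emph{measurable quasi-cocycle} if $\partial A$ is bounded. It is \emph{square integrable} if, moreover, $g \mapsto \|A(g,\cdot)\|_{L^2}$ is bounded on compact subsets of $G$.
\end{definition}

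In the square integrable case, $g \mapsto A(g,\cdot)$ is a quasi-cocycle for the representation \eqref{Rep}.

\subsection{Induction along a coupling}\label{SecCoupling}
Let $G$ and $H$ be unimodular lcsc groups with Haar measures $m_G$ and $m_H$. A \emph{coupling} is a non-zero standard measure space $\Omega$ with commuting measure-preserving Borel actions of $G$ on the left and $H$ on the right, together with measure-preserving Borel isomorphisms
\[
X \times H \;\cong\; \Omega \;\cong\; G \times Y.
\]
Here $(X,m_X)$ and $(Y,m_Y)$ have finite measure, the first isomorphism is $H$-equivariant, and the second is $G$-equivariant. The groups are \emph{measure equivalent} if a coupling exists. By \cite[Thm.~2.8]{KKR} we may assume that all identities hold everywhere. The induced actions of $G$ on $X$ and of $H$ on $Y$ preserve the measures \cite[Appendix A]{BFS}, and we normalize $m_X$ to be a probability measure.

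Write $g(x,h) = (gx,\alpha(g,x)h)$. If $b$ is a quasi-cocycle for a representation $\pi: H \to O(\cH)$, then
\begin{equation}\label{Induced}
\sigma(g,x) := \pi(\alpha(g,g^{-1}x)), \qquad A(g,x) := b(\alpha(g,g^{-1}x))
\end{equation}
define a measurable quasi-cocycle with $\|\partial A\| \leq D(b)$. In this case we denote the representation \eqref{Rep} by $\widehat\pi$. The following fact is standard, cf.\ \cite[\S 8]{Fu}.

\begin{lemma}\label{LemWM}
If $\pi$ is weakly mixing, then so is $\widehat\pi$.
\end{lemma}

\begin{proof}
Identify $f \in L^2(X;\cH)$ with the function $F(x,h) = \pi(h)^{-1}f(x)$ on $\Omega$, so that $G$ acts by translation. Suppose that $F_1,\dots,F_d$ is an orthonormal basis of a non-zero invariant subspace. The operator-valued function $S(\omega) := \sum_i F_i(\omega) \otimes F_i(\omega)$ is essentially $G$-invariant. It thus descends to $Y$, where it satisfies $S(yh) = \pi(h)^{-1}S(y)\pi(h)$. Hence $\int_Y S/(1+\operatorname{tr}S)\,dm_Y$ is a non-zero positive trace class operator which commutes with $\pi$. Its eigenspaces for positive eigenvalues are finite-dimensional subrepresentations.
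\end{proof}

\subsection{A criterion for boundedness}
We will use the following result.

\begin{theorem}[{Ozawa, \cite[Thm.~C]{Oz}}]\label{ThmOzawa}
Let $G$ act on $(X,m_X)$ as above, and let $\ell: X \times G \to [0,\infty)$ be measurable with $\ell(x,gh) \leq \ell(x,g) + \ell(g^{-1}x,h)$. If $\sup_g \int_X \ell(x,g)\,dm_X(x) < \infty$, then there is $\phi \in L^1(X)$ such that $\ell(x,g) \leq \phi(x) + \phi(g^{-1}x)$ almost everywhere.
\end{theorem}

As in \cite[\S 5.3]{BH}, we apply it to the norm of an induced quasi-cocycle increased by its defect.

\begin{proposition}\label{PropBounded}
Let $b$ and $A$ be as in \eqref{Induced}. If $\sup_{g \in G}\|A^u(g,\cdot)\|_{L^2} < \infty$ for some Borel map $u: X \to \cH$, then $b$ is bounded.
\end{proposition}

\begin{proof}
Apply Theorem \ref{ThmOzawa} to $\ell(x,g) := \|A^u(g,x)\| + D(b)$, and put $\psi := \phi + \|u(\cdot)\|$. Then
\begin{equation}\label{Dominated}
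\|b(\alpha(g,x))\| \leq \psi(x) + \psi(gx) \quad \text{for almost all } (g,x).
\end{equation}
Choose $M$ such that $X_0 := \{\psi \leq M\}$ has positive measure. Let $L \subset H$ be a compact identity neighbourhood and set $\Omega_0 := X_0 \times L$. In the coordinates $\Omega \cong G \times Y$, let $f(y) := m_G\{g \mid (g,y) \in \Omega_0\}$. The set $Y_0 := \{f > 0\}$ has positive measure. We put
\[
\Sigma := \{h \in H \mid m_Y(Y_0 \cap Y_0h) > 0\}.
\]
For $h \in \Sigma$, the set of all $(g,\omega) \in G \times \Omega_0$ with $g\omega h^{-1} \in \Omega_0$ has measure $\int_Y f(y)f(yh^{-1})\,dm_Y(y) > 0$. It therefore contains a pair $(g,(x,l))$ for which \eqref{Dominated} holds. Then $x, gx \in X_0$ and $h \in L^{-1}\alpha(g,x)L$. Hence $b$ is bounded on $\Sigma$.

Finally, let $F \subset H$ be a maximal set such that the translates $Y_0s$, $s \in F$, are pairwise disjoint up to null sets. It is finite because $m_Y$ is finite and invariant, and $H = \Sigma F$ by maximality. Thus $b$ is bounded on $H$.
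\end{proof}

\section{Automatic integrability}\label{SecInt}

The goal of this section is the following theorem.

\begin{theorem}\label{ThmInt}
Let $G$ be a lcsc group with Property \textup{(T)}, and let $A$ be a measurable quasi-cocycle of $G$. Then there is a Borel map $u: X \to \cH$ such that $A^u$ is square integrable.
\end{theorem}

Throughout the section $G$ has Property (T). In particular it is unimodular and compactly generated. We fix a compact symmetric identity neighbourhood $K$ which generates $G$. For a family $(T_g)_{g \in G}$ of isometries of a Hilbert space we write
\[
N(\xi) := \sup_{g \in K}\|T_g\xi - \xi\|.
\]
We also fix a probability measure $\mu$ supported in $K^2$ whose density is continuous, symmetric and positive on $K$. By \cite[\S\S 1.1, 1.3, 2.12, 6.2]{BHV} there are constants $\kappa > 0$ and $\lambda < 1$ with the following property. For every continuous affine isometric action $\rho$ of $G$ on a Hilbert space and every point $\xi$, the fixed point $p$ nearest to $\xi$ exists and satisfies
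\begin{equation}\label{Gap}
\|\rho(\mu^{*k})\xi - p\| \leq \lambda^k\kappa^{-1}N(\xi) \qquad (k \geq 0).
\end{equation}

\begin{lemma}\label{LemAverage}
Let $\ell: G \to [0,\infty]$ be a Borel function with $\ell(gh) \leq \ell(g) + \ell(h) + \varepsilon$ for all $g,h \in G$. Then
\[
\sup_K \ell \leq \varepsilon + \frac{2}{m_G(K)}\int_{K^2}\ell\,dm_G \qquad\text{and}\qquad \sup_{K^n}\ell \leq n\Big(\varepsilon + \sup_K\ell\Big).
\]
\end{lemma}

\begin{proof}
For the first inequality, average $\ell(g) \leq \ell(gk) + \ell(k^{-1}) + \varepsilon$ over $k \in K$. The second follows by induction.
\end{proof}

\subsection{Approximate actions on convex sets}

\begin{definition}
Let $\cC$ be a closed bounded convex subset of a Hilbert space, and let $\varepsilon > 0$. An \emph{$\varepsilon$-action} on $\cC$ is a Borel family $(T_g)_{g \in G}$ of orthogonal operators preserving $\cC$ such that $\|T_{gh}\xi - T_gT_h\xi\| \leq \varepsilon$ for all $g,h \in G$ and $\xi \in \cC$.
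\end{definition}

Lemma \ref{LemAverage} applies to $\ell(g) = \|T_g\xi - \xi\|$ and gives
\begin{equation}\label{Growth}
\|T_g\xi - \xi\| \leq n(N(\xi) + \varepsilon) \qquad (g \in K^n,\ \xi \in \cC).
\end{equation}
The next proposition is proved by a contraction argument of the kind used by Fisher and Margulis \cite{FM}. What matters for us is that the bound is linear in $\varepsilon$.

\begin{proposition}\label{PropRobust}
There is a constant $C$, depending only on $G$ and $K$, such that for every $\varepsilon$-action on a set $\cC$ and every $\xi \in \cC$ there is $\eta \in \cC$ with
\[
N(\eta) \leq C\varepsilon \qquad\text{and}\qquad \|\eta - \xi\| \leq C\,N(\xi).
\]
\end{proposition}

\begin{proof}
Fix $k$ with $10\lambda^k\kappa^{-1} \leq 1/4$, and define $P: \cC \to \cC$ by
\[
P\xi := \int_G T_g\xi\,d\mu^{*(k+1)}(g).
\]
We claim that there is $C_0 \geq 1$ such that, for all $\varepsilon$-actions,
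\begin{equation}\label{Contract}
N(\xi) \geq C_0\varepsilon \quad\Longrightarrow\quad N(P\xi) \leq N(\xi)/2.
\end{equation}
If not, then after rescaling we find $\varepsilon_j$-actions $T^j$ and points $\xi_j$ with $\varepsilon_j \to 0$, $N(\xi_j) = 1$ and $N(P\xi_j) > 1/2$. Put
\[
F_j(g) := \int_G (T^j_{gs}\xi_j - \xi_j)\,d\mu(s), \qquad d_j(g,h) := \|F_j(g) - F_j(h)\|.
\]
The map $g \mapsto g\mu$ is continuous in total variation. By \eqref{Growth}, the maps $F_j$ are therefore uniformly bounded and equicontinuous on compact sets. Moreover, $|d_j(ag,ah) - d_j(g,h)| \leq 2\varepsilon_j$ for all $a \in G$. Along a subsequence, $d_j$ thus converges uniformly on compact sets to a continuous left-invariant kernel $d$ such that $d^2$ is conditionally of negative type. Consequently
\[
d(g,h) = \|\rho(g)o - \rho(h)o\|
\]
for a continuous affine isometric action $\rho$ and a point $o$ \cite[\S 2.10]{BHV}. For $g \in K$ and $s \in K^2$ we have $\|T^j_{gs}\xi_j - T^j_s\xi_j\| \leq 5(1+\varepsilon_j)$ by \eqref{Growth}. Hence $N(o) \leq 5$.

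Let $\theta_g := g\mu^{*k} - \mu^{*k}$. The vector $T^j_gP\xi_j - P\xi_j$ is within $\varepsilon_j$ of $\int F_j\,d\theta_g$. Since $\theta_g$ has total mass zero,
\[
\Big\|\int F_j\,d\theta_g\Big\|^2 = -\frac12\iint d_j^2\,d\theta_g\,d\theta_g.
\]
The right-hand side converges uniformly for $g \in K$. Using \eqref{Gap} we conclude that
\[
\lim_j N(P\xi_j) = N(\rho(\mu^{*k})o) \leq 2\lambda^k\kappa^{-1}N(o) \leq 1/4.
\]
This contradiction proves \eqref{Contract}.

Given $\xi$, let $n$ be minimal with $N(P^n\xi) < C_0\varepsilon$, and put $\eta := P^n\xi$. For $i < n$ we have $\varepsilon \leq N(P^i\xi) \leq 2^{-i}N(\xi)$, so \eqref{Growth} gives $\|P^{i+1}\xi - P^i\xi\| \leq (4k+4)2^{-i}N(\xi)$. We may thus take $C := \max\{C_0, 8k+8\}$.
\end{proof}

\subsection{The Gaussian embedding and its retraction}
Consider the classical map
\[
E(v) := e^{-\|v\|^2}\bigoplus_{n \geq 0}\frac{(\sqrt2\,v)^{\otimes n}}{\sqrt{n!}} \qquad (v \in \cH),
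\]
and let $\cF$ be the closed span of its image. We have $\langle E(v),E(w)\rangle = e^{-\|v-w\|^2}$, and hence $\|E(v) - E(w)\| \leq 2\|v-w\|$. Every surjective isometry $\gamma$ of $\cH$ induces a unique $\widetilde\gamma \in O(\cF)$ with $\widetilde\gamma \circ E = E \circ \gamma$, and $\gamma \mapsto \widetilde\gamma$ is a continuous homomorphism. The map $E$ is smooth. By equivariance, its first and second derivatives are bounded on $\cH$ by a constant $M$.

\begin{lemma}\label{LemRetract}
There exist $\delta > 0$ and a map $r: U \to \cH$, where $U \subset \cF$ is the open $\delta$-neighbourhood of $E(\cH)$, such that
\begin{enumerate}[(i)]
\item $r(\widetilde\gamma\xi) = \gamma(r(\xi))$ for all $\xi \in U$ and all surjective isometries $\gamma$ of $\cH$;
\item $\|r(\xi) - r(\eta)\| \leq M\|\xi - \eta\|$ for all $\xi,\eta \in U$ with $\|\xi - \eta\| < \delta$.
\end{enumerate}
\end{lemma}

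\begin{proof}
Choose $\delta$ with $4\delta M \leq 1$ and $4\delta < 1 - e^{-1/16}$. For $\xi \in \cF$ put $f_\xi(v) := \langle\xi,E(v)\rangle$. Suppose that $\|\xi - E(w)\| \leq 2\delta$, and let $B$ be the closed ball of radius $1/4$ around $w$. On $B$ the Hessian of $v \mapsto e^{-\|v-w\|^2}$ is at most $-\frac32\,\mathrm{Id}$, so the Hessian of $f_\xi$ is at most $-\mathrm{Id}$. Outside the interior of $B$ we have
\[
f_\xi \leq e^{-1/16} + 2\delta < 1 - 2\delta \leq f_\xi(w).
\]
Hence $f_\xi$ attains its maximum over $\cH$ at a unique point $r(\xi)$, which lies in the interior of $B$. Uniqueness gives (i).

In (ii), the same $w$ serves for both $\xi$ and $\eta$. Put $v := r(\xi)$ and $v' := r(\eta)$. Since $\nabla f_\xi(v) = 0 = \nabla f_\eta(v')$, the Hessian bound yields
\[
\|v - v'\|^2 \leq \langle \nabla f_\xi(v'), v - v'\rangle = \langle\nabla f_{\xi-\eta}(v'), v - v'\rangle \leq M\|\xi - \eta\|\,\|v - v'\|. \qedhere
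\]
\end{proof}

\subsection{Proof of Theorem \ref{ThmInt}}
Choose $D > 0$ with $\|\partial A\| \leq D$.

\medskip
\emph{Step 1: An approximate action.} For $t > 0$, consider the isometries $\gamma_t(g,x): v \mapsto \sigma(g,x)v + tA(g,x)$ of $\cH$. Define orthogonal operators on $L^2(X;\cF)$ by
\begin{equation}\label{DefT}
(T^t_g\xi)(x) := \widetilde{\gamma_t(g,x)}\,\xi(g^{-1}x).
\end{equation}
They preserve the closed convex hull $\cC$ of the set $\{E \circ f \mid f: X \to \cH \text{ Borel}\}$. The isometries $\gamma_t(gh,x)$ and $\gamma_t(g,x)\gamma_t(h,g^{-1}x)$ differ by a translation of length at most $tD$. Thus
\[
\|T^t_{gh}\xi - T^t_gT^t_h\xi\| \leq 2tD
\]
for $\xi = E \circ f$, and by convexity for all $\xi \in \cC$. In other words, $T^t$ is a $2tD$-action on $\cC$.

Let $\xi_0 \in \cC$ be the constant function $E(0)$. For each $g \in G$,
\[
\|T^t_g\xi_0 - \xi_0\|^2 = 2\int_X\big(1 - e^{-t^2\|A(g,x)\|^2}\big)\,dm_X(x) \longrightarrow 0 \qquad (t \to 0).
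\]
By dominated convergence and Lemma \ref{LemAverage}, the convergence is uniform on $K$. Proposition \ref{PropRobust} and \eqref{Growth} now provide $\eta_t \in \cC$ such that
\begin{equation}\label{Eta}
\lim_{t \to 0}\|\eta_t - \xi_0\| = 0, \qquad \|T^t_g\eta_t - \eta_t\| \leq 2(C+1)\,n\,tD \quad (g \in K^n).
\end{equation}

\medskip
\emph{Step 2: Projecting back.} Represent $\eta_t$ by a Borel function, and let $X_t := \eta_t^{-1}(U)$. Define $u_t := t^{-1}\,r \circ \eta_t$ on $X_t$ and $u_t := 0$ elsewhere. Put
\[
Z_t := \{(g,x) \mid x \in X_t,\ g^{-1}x \in X_t,\ \|(T^t_g\eta_t)(x) - \eta_t(x)\| < \delta\}.
\]
By \eqref{Eta} and Chebyshev's inequality,
\begin{equation}\label{Small}
\lim_{t \to 0}\,\sup_{g \in K^n} m_X\{x \mid (g,x) \notin Z_t\} = 0 \qquad\text{for every } n.
\end{equation}
For $(g,x) \in Z_t$, Lemma \ref{LemRetract}(i) gives
\[
t\,A^{u_t}(g,x) = r\big((T^t_g\eta_t)(x)\big) - r\big(\eta_t(x)\big).
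\]
Let $A_t$ be equal to $A^{u_t}$ on $Z_t$ and to $0$ elsewhere. Lemma \ref{LemRetract}(ii) and \eqref{Eta} yield
\begin{equation}\label{Uniform}
\|A_t(g,\cdot)\|_{L^2} \leq 2M(C+1)\,nD \qquad (g \in K^n).
\end{equation}
This bound does not depend on $t$.

\medskip
\emph{Step 3: A weak limit.} By \eqref{Uniform} there is a Borel map $A': G \times X \to \cH$ such that, along some sequence $t \to 0$, we have $A_t \to A'$ weakly in $L^2(K^n \times X;\cH)$ for all $n$. The linear map
\[
\partial: L^2(K^{2n} \times X;\cH) \to L^2(K^n \times K^n \times X;\cH)
\]
is bounded, so $\partial A_t \to \partial A'$ weakly.

On the other hand, $\partial A_t = \partial A^{u_t} = \partial A$ at every point $(g,h,x)$ such that $(gh,x)$, $(g,x)$ and $(h,g^{-1}x)$ lie in $Z_t$. By \eqref{Small}, the functions $\partial A_t - \partial A$ on $K^n \times K^n \times X$ vanish outside of sets whose measures tend to zero. Since they are bounded in $L^2$, they tend to zero weakly. Hence $B := A - A'$ satisfies $\partial B = 0$ almost everywhere.

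\medskip
\emph{Step 4: The difference is a coboundary.} Define operators $S^t_g$ by \eqref{DefT}, with $B$ in place of $A$. Then $S^t_{gh} = S^t_gS^t_h$ for almost all $(g,h)$. By \cite[Appendix B]{Zi}, $S^t$ agrees almost everywhere with a representation of $G$. As in Step 1, Lemma \ref{LemAverage} shows that $N(\xi_0) \to 0$ for these representations as $t \to 0$. By \eqref{Gap} they have invariant vectors $\zeta_t$ with $\|\zeta_t - \xi_0\| \to 0$.

Let $X'_t := \zeta_t^{-1}(U)$, so that $m_X(X'_t) \to 1$, and let $u'_t := t^{-1}\,r \circ \zeta_t$ on $X'_t$. For almost all $(g,x)$ we have $(S^t_g\zeta_t)(x) = \zeta_t(x)$. For such pairs, $x \in X'_t$ if and only if $g^{-1}x \in X'_t$, and in that case Lemma \ref{LemRetract}(i) gives
\[
B(g,x) + \sigma(g,x)u'_t(g^{-1}x) = u'_t(x).
\]
Define $u(x) := u'_{1/j}(x)$, where $j \geq 1$ is the least integer with $x \in X'_{1/j}$, and put $u := 0$ on the remaining null set. Then $B^u = 0$ almost everywhere, and hence $A^u = A' + B^u = A'$ almost everywhere.

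The function $\ell(g) := \|A^u(g,\cdot)\|_{L^2}$ is therefore locally integrable on $G$. Since $\partial A^u = \partial A$, it satisfies $\ell(gh) \leq \ell(g) + \ell(h) + D$ for \emph{all} $g,h \in G$. By Lemma \ref{LemAverage} it is bounded on compact sets. \qed

\section{Invariance under measure equivalence}\label{SecME}

\subsection{The positive results}
Combining the two previous sections, we obtain a statement about individual representations.

\begin{theorem}\label{ThmTransfer}
Let $\Omega$ be a coupling of unimodular lcsc groups $G$ and $H$, where $G$ has Property \textup{(T)}, and let $\pi$ be a representation of $H$. If every quasi-cocycle for $\widehat\pi$ is bounded, then every quasi-cocycle for $\pi$ is bounded.
\end{theorem}

\begin{proof}
Let $b$ be a quasi-cocycle for $\pi$, and define $A$ by \eqref{Induced}. By Theorem \ref{ThmInt} there is $u$ such that $g \mapsto A^u(g,\cdot)$ is a quasi-cocycle for $\widehat\pi$. It is bounded by assumption, so Proposition \ref{PropBounded} applies.
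\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmME}(i) and (ii)]
Each of the properties in question implies (T). Part (i) thus follows from Theorem \ref{ThmTransfer} and Lemma \ref{LemWM}. For a lattice $H < G$ we use the coupling $\Omega = G$. Then $\widehat\pi$ is the usual induced representation, which has non-zero invariant vectors only if $\pi$ does. This gives (ii).
\end{proof}

\subsection{Failure of invariance for Property (TT)/T}

\begin{proof}[Proof of Theorem \ref{ThmME}(iii)]
Let $\Lambda$ be the preimage of $\Sp_4(\Z)$ in the universal cover of $\Sp_4(\R)$, and let $z$ generate the kernel of the covering map. We use three known facts. The group $\Lambda$ has (T) \cite[\S 1.7]{BHV}. It carries a homogeneous quasimorphism $q$ with $q(z) \neq 0$ \cite{BG}. Finally, $\Sp_4(\Z)$ has (TTT) \cite{Du}.

Let $b$ be a quasi-cocycle for a representation $\pi$ of $\Lambda$ without non-zero invariant vectors. Expanding $b(gz^n) = b(z^ng)$ in two ways gives
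\[
\|\pi(g)b(z^n) - b(z^n)\| \leq 2\|b(g)\| + 2D(b).
\]
Letting $g$ range over a finite Kazhdan set, we see that $b$ is bounded on $\langle z\rangle$. Hence the composition of $b$ with a section $\Sp_4(\Z) \to \Lambda$ is a wq-cocycle, and so it is bounded. Therefore $b$ is bounded, and $\Lambda$ has (TT)/T.

Conjugation by the anti-symplectic matrix $\diag(1,1,-1,-1)$ acts on $U(2) < \Sp_4(\R)$ by complex conjugation. It thus lifts to an involution $\theta$ of $\Lambda$ with $\theta(z) = z^{-1}$. The function $g\theta^i \mapsto q(g) - q(\theta(g))$ is an unbounded quasi-cocycle for the sign representation of $\Lambda \rtimes \langle\theta\rangle$. So this group does not have (TT)/T.
\end{proof}

\section{Non-invariance under quasi-isometry}\label{SecQI}

This section is independent of Sections \ref{SecPrelim}--\ref{SecME}. Let $\cB$ be the algebra of bounded operators on the complex Hilbert space with orthonormal basis $e_1,e_2,\dots$. Define isometries $v,w \in \cB$ by $ve_n := e_{2n}$ and $we_n := e_{2n-1}$, so that $vv^* + ww^* = 1$. The isometries $s_k := v^kw$, $k \geq 0$, have pairwise orthogonal ranges which span the whole space. The strongly convergent sum $\Phi(a) := \sum_k s_kas_k^*$ therefore defines a unital $*$-homomorphism $\Phi: \cB \to \cB$ with
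\begin{equation}\label{Swindle}
\Phi(a) = waw^* + v\Phi(a)v^*.
\end{equation}
An operator $y$ is \emph{accretive} if $\re y \geq c$ for some $c > 0$. Accretive operators are invertible and form a norm-open set.

\subsection{A finitely generated ring of operators}

\begin{lemma}\label{LemAlgebra}
Every countable subset of $\cB$ is contained in a separable unital $C^*$-subalgebra $\cA$ with the following properties: $v,w \in \cA$, $\Phi(\cA) \subset \cA$, and the cubes of accretive unitaries of $M_4(\cA)$ are dense in the unitary group of $M_4(\cA)$.
\end{lemma}

\begin{proof}
By Borel functional calculus, every unitary in $M_4(\cB)$ has a unitary cube root $y$ with $\re y \geq 1/2$. Let $\cA_0$ be generated by $v$, $w$ and the given set. Let $\cA_{n+1}$ be generated by $\cA_n$, $\Phi(\cA_n)$ and the entries of such cube roots for a countable dense set of unitaries in $M_4(\cA_n)$. Take $\cA$ to be the closure of $\bigcup_n\cA_n$. By polar decomposition, every unitary in $M_4(\cA)$ is a limit of unitaries from the algebras $M_4(\cA_n)$, and the lemma follows.
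\end{proof}

The idea of storing a sequence of ring elements in a single element is familiar from Mal'cev's embedding of countable rings into finitely generated ones. Here the element has to store the very ring which it helps to generate, and this leads to a fixed point equation.

\begin{proposition}\label{PropRing}
Let $\cA$ be as in Lemma \ref{LemAlgebra}. Every countable subset of $\cA$ is contained in a dense unital subring $R \subset \cA$ such that
\begin{enumerate}[(i)]
\item $R$ contains $\frac12, v, w, v^*, w^*$, and $\Phi(R) \subset R$;
\item every element of $R$ which is invertible in $\cB$ is invertible in $R$;
\item $R$ is generated, as a ring, by three elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarge the given set to a countable dense set $S \subset \cA$ containing $1,\frac12,v,w,v^*,w^*$. Let $p$ be the radial retraction of $\cA$ onto the closed ball of radius $1/2$, and put $\Psi(a) := (1 - p(a))^{-1}$. Both $\Phi$ and $\Psi$ are Lipschitz maps $\cA \to \cA$.

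Let $\mathbb D$ be the closed unit ball of $\cA$. Let $\mathcal R$ be the smallest ring of maps $\mathbb D \to \cA$, under pointwise operations, which contains the inclusion map and the constants from $S$ and is stable under $f \mapsto \Phi \circ f$ and $f \mapsto \Psi \circ f$. It is countable and consists of bounded Lipschitz maps. Enumerate it as $f_0,f_1,\dots$, and choose positive integers $n_k$ such that the supremum norm and the Lipschitz constant of $f_k/n_k$ are at most $2^{-k-2}$. Then
\[
a \longmapsto \sum_{k \geq 0}\frac{1}{n_k}\,s_kf_k(a)
\]
is a $\frac12$-Lipschitz map from $\mathbb D$ to itself. Let $d$ be its fixed point, and put
\[
R := \{f(d) \mid f \in \mathcal R\}.
\]
This is a ring which contains $S$ and $d$ and is stable under $\Phi$ and $\Psi$. In particular it is dense, and (i) holds. Multiplying the fixed point equation on the left by $s_k^*$ gives
\[
f_k(d) = n_k\,w^*(v^*)^k\,d \qquad (k \geq 0).
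\]
Hence $R$ is generated by $v^*$, $w^*$ and $d$, which is (iii).

If $a \in R$ is invertible in $\cB$, then $a^{-1}$ lies in the $C^*$-algebra $\cA$. By density there is $a' \in R$ with $\|1 - aa'\| \leq 1/2$. Then $a^{-1} = a'\,\Psi(1 - aa') \in R$, which is (ii).
\end{proof}

\subsection{Bounded generation}
Fix a ring $R$ as in Proposition \ref{PropRing}, and let $\Gamma := \GL_4(R)$. For $i \neq j$ and $a \in R$, let $e_{ij}(a)$ be the elementary matrix with $(i,j)$-entry $a$. We denote by $\mathcal E \subset \Gamma$ the set consisting of all elementary matrices together with $W^{\pm1}$, where $W$ is the unitary matrix
\[
W := \begin{pmatrix} 0&0&w^*&0\\ w&v&0&0\\ 0&0&v^*&0\\ 0&0&0&1\end{pmatrix}.
\]

\begin{proposition}\label{PropBG}
There is an integer $n$ such that $\Gamma = \mathcal E^n$.
\end{proposition}

\begin{proof}
\emph{Diagonal matrices.} For $a \in R^\times$ we have Whitehead's identity
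\begin{equation}\label{Whitehead}
\diag(a,a^{-1}) = e_{12}(a)\,e_{21}(-a^{-1})\,e_{12}(a-1)\,e_{21}(1)\,e_{12}(-1),
\end{equation}
which can be used in any two coordinates. In particular, the matrix $h := \diag(1,\Phi(a),1,\Phi(a^{-1}))$ lies in $\mathcal E^5$. By \eqref{Swindle},
\[
W\diag(a,\Phi(a),1,\Phi(a^{-1}))\,W^{-1} = h.
\]
Hence $\diag(a,1,1,1) = W^{-1}hWh^{-1} \in \mathcal E^{12}$. One more application of \eqref{Whitehead} moves the entry $a$ to any other diagonal position. So all diagonal matrices in $\Gamma$ lie in $\mathcal E^{68}$.

\emph{Accretive matrices.} Let $y \in M_4(R)$ be accretive. Write it in block form with upper left entry $y_{11} \in R$. This entry is accretive, and so it is invertible in $R$. The Schur complement $y' := y_{22} - y_{21}y_{11}^{-1}y_{12} \in M_3(R)$ is again accretive, because
\[
\langle y'\xi',\xi'\rangle = \langle y\xi,\xi\rangle \qquad\text{for } \xi = (-y_{11}^{-1}y_{12}\xi',\,\xi').
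\]
Gaussian elimination thus expresses $y$ as the product of a lower unitriangular, an invertible diagonal and an upper unitriangular matrix over $R$. Hence $y \in \mathcal E^{80}$.

\emph{General matrices.} Let $g \in \Gamma$ have polar decomposition $g = u|g|$ in $M_4(\cA)$, where $u$ is unitary and $|g|$ is accretive. By Lemma \ref{LemAlgebra} and the density of $R$, there are accretive matrices $y \in M_4(R)$ with $y^3$ arbitrarily close to $u$. Then $y^{-3}g \in M_4(R)$ is arbitrarily close to $|g|$, so it is accretive for a suitable $y$. Therefore $g = y^3(y^{-3}g) \in \mathcal E^{320}$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmQI}}
We follow Shalom's bounded generation method \cite{Sh}, in the form used by Ozawa for commutative rings. It relies on two results.

\begin{theorem}[{Kassabov, \cite[\S 2]{Ka}}]\label{ThmKassabov}
For every finitely generated unital associative ring $R$, the pair $(\EL_2(R) \ltimes R^2, R^2)$ has relative Property \textup{(T)}. Here $\EL_n(R)$ denotes the group generated by the elementary matrices.
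\end{theorem}

\begin{theorem}[{Ozawa, \cite[Prop.~3]{Oz}}]\label{ThmRelative}
Let $G = G_0 \ltimes V$ with $V$ abelian. If $(G,V)$ has relative Property \textup{(T)}, then every wq-cocycle on $G$ is bounded on $V$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmQI}]
Any countable group embeds into the unitary group of $\cB$. We choose $\cA$ and $R$ so as to contain its image, and then it embeds into $\Gamma = \GL_4(R)$.

The group $\EL_4(R)$ is finitely generated, because $R$ is finitely generated and $[e_{ij}(a),e_{jk}(a')] = e_{ik}(aa')$ for distinct $i,j,k$. By Proposition \ref{PropBG}, $\Gamma$ is generated by $\EL_4(R)$ and $W$, so it is finitely generated as well.

Let $b$ be a wq-cocycle on $\Gamma$. For all $i \neq j$ there is an embedding of $\EL_2(R) \ltimes R^2$ into $\Gamma$ such that the image of $R^2$ contains $e_{ij}(R)$. By Theorems \ref{ThmKassabov} and \ref{ThmRelative}, $b$ is bounded on $\mathcal E$. Since $\|b(gh)\| \leq \|b(g)\| + \|b(h)\| + D(b)$, Proposition \ref{PropBG} shows that $b$ is bounded. Thus $\Gamma$ has Property (TTT).

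The scalar matrix $z := 2$ is a central element of $\Gamma$, since $\frac12 \in R$. Let $Q := \Gamma/\langle z\rangle$, and use the operator norm to define $\tau(g) := \lfloor\log_2\|g\|\rfloor$. Since $\tau(gz) = \tau(g) + 1$, the map
\[
\Gamma \to Q \times \Z, \qquad g \mapsto (g\langle z\rangle, \tau(g))
\]
is a bijection. Fix a finite symmetric generating set $S$ of $\Gamma$ containing $z$, and give $\Gamma$ and $Q$ the associated word metrics. By submultiplicativity of the norm there is $c$ such that $|\tau(gs) - \tau(g)| \leq c$ for all $g \in \Gamma$ and $s \in S$. Hence our bijection is Lipschitz.

Conversely, suppose that the images of $g$ and $g'$ in $Q$ are at distance $n$. Then $g' = g\,t_1\cdots t_n\,z^k$ with $t_i \in S$ and $k \in \Z$, and $|k| \leq |\tau(g') - \tau(g)| + cn$. Therefore
\[
d_\Gamma(g,g') \leq (1+c)\,n + |\tau(g') - \tau(g)|,
\]
so the inverse map is Lipschitz as well.
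\end{proof}

\end{document}
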